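\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\Sch}[1]{{\mathfrak S_{#1}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Szeg\H o limit theorems for rough sets and singular functions]
{Szeg\H o limit theorems for rough sets and singular test functions,
with applications to entanglement entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 47B35, 47B10. Secondary: 81P42, 28A75.}

\begin{abstract}
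We prove an eigenvalue bound for the operator that localizes to one set in
position and to another in momentum. In dimension $d\ge2$ it holds for
arbitrary sets of finite measure. For symbols that are characteristic
functions, we extend Gioev's one term Szeg\H o formula, with the same sharp
remainder, to an optimal class of test functions. The critical H\"older
exponent is $1-\beta/d$, where $\beta$ measures the regularity of the sets.
This gives the exact order of the entanglement entropy of free fermions for
fractal sets. It also leads to the Gioev--Klich formula without any
regularity assumption, for all R\'enyi indices $\alpha\ge1-1/d$ and for no
smaller ones. For piecewise smooth sets we prove a three term formula, which
shows that the sharp remainder in Widom's formula is $O(\lambda^{d-1})$.
\end{abstract}
\maketitle

\section{Introduction}

In many quantum ground states the entanglement entropy (EE) of a large region
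grows like the area of its boundary. Free fermions at zero temperature are the
best known exception \cite{GK,Wo}. Their EE is the trace of a function of an
explicit operator, so its growth is a problem of Szeg\H o type.

Let $\Omega,\Gamma\subset\R^d$ have finite positive measure. The region is
$\lambda\Omega$ and the Fermi sea is $\Gamma$. With $D=-i\nabla$, put
$$
 P=\chi_\Omega,\qquad Q_\lambda=\chi_\Gamma(D/\lambda),\qquad
 T_\lambda=PQ_\lambda P .
$$
The particle number variance and the R\'enyi entropy of index $\alpha>0$ are
$$
 \Var(\lambda)=\Tr T_\lambda(I-T_\lambda),\qquad
 S_\alpha(\lambda)=\Tr h_\alpha(T_\lambda),\qquad
 h_\alpha(t)=\frac{\log(t^\alpha+(1-t)^\alpha)}{1-\alpha}.
$$
The EE is $S_1$, where $h_1(t)=-t\log t-(1-t)\log(1-t)$.

Gioev \cite{G} considered sets whose only regularity is the bound
\begin{equation}\label{beta}
 |E\triangle(E+h)|\le C|h|^{\beta_E},\qquad h\in\R^d,\quad E=\Omega,\Gamma,
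\end{equation}
with $0<\beta_E\le1$. The case $\beta_E=1$ means that $E$ has finite perimeter.
Set
\begin{equation}\label{R}
 \beta=\min(\beta_\Omega,\beta_\Gamma),\qquad
 R(\lambda)=\begin{cases}\lambda^{d-\beta},&\beta_\Omega\ne\beta_\Gamma,\\
 \lambda^{d-\beta}\log\lambda,&\beta_\Omega=\beta_\Gamma.\end{cases}
\end{equation}
His main theorem \cite[Theorem 2.2]{G}, applied to $T_\lambda$, gives the order
sharp formula
\begin{equation}\label{oneterm}
 \Tr f(T_\lambda)=\Big(\frac\lambda{2\pi}\Big)^d|\Omega|\,|\Gamma|\,f(1)
 +O(R(\lambda))
\end{equation}
if $f(0)=0$ and $f''$ is bounded. This excludes $h_1$. The EE is estimated in
\cite{G} through the inequality $S_1\le C\log\lambda\cdot\Var$ for compact
sets \cite{FHM,GK}, at the cost of a logarithm. For a cube and a Cantor-like
Fermi sea, for instance, the result is
\begin{equation}\label{gap}
 c\lambda^{d-\beta}\le S_1(\lambda)\le C\lambda^{d-\beta}\log\lambda .
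\end{equation}

Most of the later work concerns $\beta=1$, where Widom \cite{W} had conjectured
the second term of \eqref{oneterm}; see \eqref{widom} below. The case $d=1$ is
due to Landau and Widom \cite{LW}. Sobolev proved the conjecture for smooth and
for piecewise smooth domains \cite{S1,S2}. Leschke, Sobolev and Spitzer
\cite{LSS} extended his result to all $h_\alpha$ by means of the Schatten class
bounds of \cite{S3}. For such domains this proved the formula for the EE
predicted by Gioev and Klich \cite{GK}. Recently Fournais, Larsen, Seiringer
and Solovej \cite{FLSS} proved Widom's formula for polynomials $f$ and all sets
of finite perimeter, and showed that this assumption on the sets is sharp.

To pass from polynomials to entropies one has to count the eigenvalues of
$T_\lambda$ in $(\eps,1-\eps)$ for small $\eps$. Bounds that are
polylogarithmic in $1/\eps$ were obtained in \cite{MRS,KL}. The best one for a
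general pair of sets, of order $\lambda^{d-1}\log\lambda\,\log(1/\eps)$, is due
to Azimifard \cite{Az}. These results need the topological boundaries to have
finite $(d-1)$-dimensional upper Minkowski content, which is stronger than
finite perimeter. Under \eqref{beta} alone the best bound known to us is
$CR(\lambda)/\eps$, which comes from the variance; see \cite{G} and the recent
paper \cite{HIM}. It does not even imply that the EE is finite.

We prove that, unless $d=\beta=1$,
\begin{equation}\label{count}
 \#\{\text{eigenvalues of $T_\lambda$ in }(\eps,1-\eps)\}
 \le C\,R(\lambda\eps^{-1/d}).
\end{equation}
For $\beta<1$ this is sharp in $\lambda$ and $\eps$ simultaneously. It is a
special case of an inequality for arbitrary sets. From this bound and its proof
we obtain asymptotics with one, two or three terms, according to the regularity
of the sets.

Under \eqref{beta}, formula \eqref{oneterm} holds for all $f$ that are H\"older
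continuous with an exponent greater than $1-\beta/d$, and we find the exact
condition at the critical exponent. In particular the logarithm in \eqref{gap}
can be removed. For sets of finite perimeter and $d\ge2$, Widom's formula holds
down to and including the exponent $1-1/d$, and fails below it. For piecewise
smooth sets we show that
$$
 S_1(\lambda)=\frac1{12}\Big(\frac\lambda{2\pi}\Big)^{d-1}\log\lambda
 \int_{\partial\Omega}\int_{\partial\Gamma}|n_x\cdot n_\xi|\,dS_\xi\,dS_x
 +B\lambda^{d-1}+o(\lambda^{d-1}),
$$
and similarly for other $f$. For $d=1$ a constant term is familiar from
Fisher--Hartwig asymptotics \cite{BW,JK}. For balls, a term of order
$\lambda^{d-1}$ was derived in the physics literature \cite{SLMS}. For general
domains in $d\ge2$, the remainder in \cite{S1,S2,LSS} is
$o(\lambda^{d-1}\log\lambda)$. The problem of finding further terms is raised
in \cite{KL}.

Section~2 contains the statements and Section~3 the proofs.

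\section{Main results}

We write $\hat g(u)=\int e^{-iu\cdot x}g(x)\,dx$ and
$\langle u\rangle=(1+|u|^2)^{1/2}$. The singular values of an operator $Y$ are
$s_n(Y)$, and $\Sch p$ are the Schatten classes. The letters $c,C$ denote
positive constants that may depend on the dimension and on the fixed sets and
functions, but not on $\lambda$, $\eps$ or the scale parameters.

Let $t_n=t_n(\lambda)$ be the nonzero eigenvalues of $T_\lambda$. They are the
squared singular values of the operator $L^2(\Omega)\to L^2(\Gamma)$ with
kernel $(\lambda/2\pi)^{d/2}e^{-i\lambda x\cdot\xi}$. Hence they do not change
when $\Omega$ and $\Gamma$ are exchanged, and
$\sum t_n=(\lambda/2\pi)^d|\Omega||\Gamma|$.

For a set $E$ of finite measure put
$$
 \omega_E(r)=\sup_{|h|\le r}|E\triangle(E+h)|.
$$
The triangle inequality gives $\omega_E(Lr)\le2L\,\omega_E(r)$ for $L\ge1$. Let
$w_\Omega\ge\omega_\Omega$ and $w_\Gamma\ge\omega_\Gamma$ be nondecreasing
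functions, at least one of which satisfies
\begin{equation}\label{doubling}
 w(Lr)\le2L^\gamma w(r),\qquad L\ge1,\quad r>0,
\end{equation}
for some $0<\gamma<d$. If $d\ge2$ this is no restriction on the sets, since one
may take $w_E=\omega_E$ and $\gamma=1$.

\begin{theorem}\label{T1}
(i) For all $\lambda>0$ and $0<\eps\le1$, with $\mu=\lambda\eps^{-1/d}$,
\begin{equation}\label{main}
 \sum_n\min\Big(1,\frac{t_n(1-t_n)}\eps\Big)\le C(d,\gamma)\,\mu^d
 \int_0^\infty w_\Omega(r)\,w_\Gamma\Big(\frac1{\mu r}\Big)\frac{dr}r .
\end{equation}

(ii) If \eqref{beta} holds and $\beta<d$, then for $\lambda\ge2$ the left-hand
side of \eqref{main} is at most $CR(\mu)$. In particular \eqref{count} holds.

(iii) For any exponents $\beta_\Omega,\beta_\Gamma$ with $\beta<1$ there are
sets satisfying \eqref{beta}, and $c,\eps_0>0$, such that $T_\lambda$ has at
least $cR(\mu)$ eigenvalues in $(\eps,\frac12)$ for all $\lambda\ge2$ and
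$0<\eps\le\eps_0$.
\end{theorem}

In the excluded case $d=\beta=1$ both sets are finite unions of intervals, up
to null sets. For this case see \cite{LW,KL}.

Let $f:[0,1]\to\mathbb C$ be bounded, with $f(0)=0$. Put
$$
 f_0(t)=f(t)-tf(1),\qquad
 f^*(\eps)=\sup\{|f_0(t)|:\min(t,1-t)\le\eps\},\qquad
 \alpha_0=1-\frac\beta d .
$$
Thus $\Tr f_0(T_\lambda)$ is the remainder in \eqref{oneterm}. Define
$$
 M(f)=\begin{cases}
 \sum_{j\ge1}2^{j\alpha_0}f^*(2^{-j}),&\beta_\Omega\ne\beta_\Gamma,\\[2pt]
 \sum_{j\ge1}j\,2^{j\alpha_0}f^*(2^{-j}),&\beta_\Omega=\beta_\Gamma<1,\\[2pt]
 \sup_{j\ge1}2^{j\alpha_0}f^*(2^{-j}),&\beta_\Omega=\beta_\Gamma=1.
 \end{cases}
$$

\begin{theorem}\label{T2}
Let \eqref{beta} hold with $\beta<d$. If $M(f)<\infty$, then $f(T_\lambda)$ is
trace class and
\begin{equation}\label{szego}
 \Big|\Tr f(T_\lambda)-\Big(\frac\lambda{2\pi}\Big)^d|\Omega||\Gamma|f(1)\Big|
 \le C(\Omega,\Gamma)\,M(f)\,R(\lambda),\qquad\lambda\ge2 .
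\end{equation}
The condition is optimal in each of the three cases. Namely, let $f(t)=f(1-t)$
be nondecreasing on $[0,\frac12]$, with $M(f)=\infty$. Then there are sets
satisfying \eqref{beta} with the given exponents such that $f(T_\lambda)$ is
not trace class for any $\lambda\ge2$.
\end{theorem}

For a set $E$ of finite perimeter let $\partial^*E$ be the reduced boundary,
$n_x$ the outer normal and $dS$ the $(d-1)$-dimensional Hausdorff measure
\cite{AFP}. Put
$$
 \mathcal I=\int_{\partial^*\Omega}\int_{\partial^*\Gamma}
 |n_x\cdot n_\xi|\,dS_\xi\,dS_x,\qquad
 U(f)=\int_0^1\frac{f_0(t)}{t(1-t)}\,dt .
$$
If one of the sets has infinite perimeter, put $\mathcal I=\infty$. Widom's
formula reads
\begin{equation}\label{widom}
 \Tr f_0(T_\lambda)=\frac{\mathcal I\,U(f)}{(2\pi)^{d+1}}\,
 \lambda^{d-1}\log\lambda+o(\lambda^{d-1}\log\lambda),\qquad\lambda\to\infty .
\end{equation}
We use the following result of \cite{FLSS}, in the form quoted in
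\cite[(1.12)]{KL}: {\em formula \eqref{widom} holds for every polynomial $f$
with $f(0)=0$ if $\Omega$ and $\Gamma$ have finite measure and finite
perimeter.} Theorems \ref{T1} and \ref{T2} do not depend on it.

\begin{theorem}\label{T3}
Let $d\ge2$ and let $\Omega,\Gamma$ have finite measure and finite perimeter.
Then \eqref{widom} holds for every Riemann integrable $f$ with
$f^*(\eps)=O(\eps^{1-1/d})$.
\end{theorem}

By Theorem \ref{T2} the majorant $\eps^{1-1/d}$ is best possible.

\begin{corollary}\label{C}
(i) Let \eqref{beta} hold, $\beta<d$ and $\alpha>1-\beta/d$. Then
$S_\alpha(\lambda)\le CR(\lambda)$ for $\lambda\ge2$. If in addition
$|E\triangle(E+h)|\ge c|h|^{\beta_E}$ for small $|h|$ and $E=\Omega,\Gamma$,
then
$$
 S_\alpha(\lambda)\asymp\Var(\lambda)\asymp R(\lambda),\qquad\lambda\to\infty .
$$

(ii) Let $d\ge2$ and $\alpha\ge1-1/d$. For arbitrary sets $\Omega,\Gamma$ of
finite positive measure,
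$$
 \lim_{\lambda\to\infty}\frac{S_\alpha(\lambda)}{\lambda^{d-1}\log\lambda}
 =\frac{1+\alpha}{24\alpha}\,\frac{\mathcal I}{(2\pi)^{d-1}} .
$$

(iii) Let $0<\beta\le1$ and $0<\alpha<1-\beta/d$. There is a bounded open set
$\Omega$ satisfying \eqref{beta} with $\beta_\Omega=\beta$ such that, for
$\Gamma=[-\pi,\pi]^d$,
$$
 \limsup_{\lambda\to\infty}\frac{\log S_\alpha(\lambda)}{\log\lambda}>d-\beta .
$$
\end{corollary}

We turn to the third term. Call a bounded open set $E$ with Lipschitz boundary
{\em regular} if there is $\varkappa\in(0,1]$ with the following property. For
each $s\in(0,1]$, all $x\in\partial E$ outside a set of area at most
$Cs^\varkappa$ satisfy
\begin{equation}\label{regular}
 |n_y-n_x|\le Cs^\varkappa\qquad\text{for a.e. }y\in\partial E
 \text{ with }|y-x|<s .
\end{equation}
Domains of class $C^{1,\varkappa}$, convex polytopes and piecewise smooth
Lipschitz domains are regular. For $0<\vartheta<\pi/2$ consider the lens
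$$
 \mathcal L_\vartheta=\{z\in\mathbb C\setminus\{0,1\}:
 |\arg(z/(1-z))|\le\vartheta\}.
$$

\begin{theorem}\label{T4}
Let $d\ge2$ and let $\Omega,\Gamma$ be regular. Assume that $f_0$ extends
analytically from $(0,1)$ to a neighborhood of some $\mathcal L_\vartheta$, and
that $|f_0(z)|\le C|z(1-z)|^a$ on $\mathcal L_\vartheta$ for some $a>\frac12$.
Then
$$
 \Tr f(T_\lambda)=\Big(\frac\lambda{2\pi}\Big)^d|\Omega||\Gamma|f(1)
 +\frac{\mathcal I\,U(f)}{(2\pi)^{d+1}}\,\lambda^{d-1}\log\lambda
 +B\lambda^{d-1}+o(\lambda^{d-1})
$$
as $\lambda\to\infty$, where $B=B(\Omega,\Gamma,f)$ is given by \eqref{B}.
\end{theorem}

\begin{remark}
Theorem \ref{T4} applies to $h_\alpha$ with $\alpha>\frac12$ and to functions
analytic near $[0,1]$. Replacing $\Omega$ by $s\Omega$ amounts to replacing
$\lambda$ by $s\lambda$. So if $U(f)\ne0$, then $B(s\Omega,\Gamma,f)$ vanishes
for at most one $s$, and the remainder $O(\lambda^{d-1})$ in \eqref{widom} is
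sharp. We have not evaluated $B$ in closed form, and our proof does not give a
third term for $\alpha\le\frac12$.
\end{remark}

\begin{remark}
The examples in Theorems \ref{T1} and \ref{T2} are unbounded sets of finite
measure, which the main theorem of \cite{G} allows. For bounded sets,
Corollary \ref{C}(iii) shows that the critical exponent is the same. We do not
claim that the condition $M(f)<\infty$ is necessary in that smaller class.
\end{remark}

\begin{remark}
The theorem of \cite{G} also covers operators $A_\lambda$ with general symbols
$\sigma(x,y,\xi)$. On that larger class it fails for $f(t)=|t|^p$ with any
$0<p<2$, so some restriction on the symbol is necessary in Theorem~\ref{T2}.
Indeed, let $\Omega=[0,\frac12]^d$ and $\Omega'=\Omega+2e_1$, and let
$\chi(x,y)$ be the characteristic function of
$(\Omega\times\Omega')\cup(\Omega'\times\Omega)$. Take a nonzero $\varphi\ge0$
with $\hat\varphi\in C_c^\infty$. The symbol
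$$
 \sigma(x,y,\xi)=\chi(x,y)\,\varphi(\xi)\sum_{j\ge1}2^{-j\beta/2}\cos(2^j\xi_1)
$$
satisfies the hypothesis of \cite{G} with exponent $\beta$. The operator
$A_\lambda$ is self-adjoint and off-diagonal with respect to $P$. If $\lambda$
is a large power of $2$, only the term with $2^j=2\lambda$ contributes, and
$PA_\lambda(I-P)$ equals $\frac12(2\lambda)^{-\beta/2}P\varphi(D/\lambda)P$
times a translation. The operators $P\varphi(D/\lambda)P$ are uniformly bounded
and have squared $\Sch2$ norm of order $\lambda^d$. Hence
$\Tr[Pf(A_\lambda)P-f(PA_\lambda P)]\ge c\lambda^{d-p\beta/2}$.
\end{remark}

The proofs start from a dyadic decomposition of the kernel of
$PQ_\lambda(I-P)$. Expanding a kernel into rank one terms on blocks away from
the diagonal is a classical device; see \cite{RS}. Multiscale decompositions
were applied to $T_\lambda$ in \cite{S3,KL,Az}. Here each block is weighted by
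the local densities of the two sets, so that their boundaries play no role.
The passage from polynomials to singular $f$ follows the scheme of \cite{LSS}.

We need two lemmas, which are proved in Subsections \ref{pL1} and \ref{pL2}.
Cubes are open and parallel to the axes, and $q(x,s)$ is the cube with center
$x$ and side $s$. For a cube $q$ put
$$
 \theta_E(q)=\frac{\min(|q\cap E|,|q\setminus E|)}{|q|}.
$$

\begin{lemma}\label{L1}
Let $\mathcal Q$ be a family of cubes of side $r$ that covers each point at
most $L$ times. Then for all $\delta>0$
$$
 \sum_{q\in\mathcal Q}\min(\delta,\theta_E(q))
 \le C(d)\,L\,r^{-d}\,\omega_E(\delta^{1/d}r).
$$
\end{lemma}

\begin{lemma}\label{L2}
Let $0<\vartheta<\pi/2$. For $\tau\in(0,1)$ put
$$
 \frac1p=\frac12-\frac\tau{d+1},\qquad
 \|v\|_*=\|\langle\cdot\rangle^\tau v\|_{L^p}
 +\|\langle\cdot\rangle^\tau\hat v\|_{L^p}.
$$
There are $\tau$ and $C$, depending only on $d$ and $\vartheta$, with the
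following property. If $H,H'$ are half-spaces whose boundaries contain $0$, and
$P_0=\chi_H$, $Q_0=\chi_{H'}(D)$, then
$$
 \|P_0v\|_*+\|Q_0v\|_*\le C\|v\|_*,\qquad
 \|(z-P_0Q_0P_0)^{-1}v\|_*\le C|z(1-z)|^{-3}\|v\|_*
$$
whenever $|\arg(z/(1-z))|=\vartheta$.
\end{lemma}

\section{Proofs}

Throughout, $K=PQ_\lambda(I-P)$. Since $KK^*=T_\lambda-T_\lambda^2$, the nonzero
numbers $t_n(1-t_n)$ are the nonzero numbers $s_n(K)^2$.

\subsection{Proof of Theorem \ref{T1}}\label{p1}
By symmetry we may assume that $w_\Gamma$ satisfies \eqref{doubling}. In steps
1--3 the constants depend only on $d$ and $\gamma$.

1. {\em Rank one decomposition.} Fix $N$ with $N(1-\gamma/d)>\gamma$ and put
$$
 \Theta_\rho(\xi)=\sup_{m=0,1,\dots}2^{-mN}\theta_\Gamma(q(\xi,2^m\rho)).
$$
Let $\iota\in\{0,1\}$ be a value that $\chi_\Gamma$ takes on at least half of
$q(\xi,\rho)$. Then
\begin{equation}\label{osc}
 \int|\chi_\Gamma(\xi+\rho u)-\iota|\,\langle u\rangle^{-N-2d-1}du
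 \le C\,\Theta_\rho(\xi).
\end{equation}
Indeed, the part of $q(0,2^m)$ on which $\chi_\Gamma(\xi+\rho u)=\iota$ has
measure at least $\frac12$. The other part has measure at most $2^{md}$. Its
measure is therefore at most $2^{md+1}$ times the smaller of the two, that is,
at most $2^{2md+1}\theta_\Gamma(q(\xi,2^m\rho))$. Summing over dyadic shells
gives \eqref{osc}.

Fix a radial $\psi\in C_c^\infty$, $\psi\ge0$, supported in
$\frac12\le|z|\le2$, with $\sum_{j\in\Z}\psi(2^jz)=1$ for $z\ne0$. The kernel of
$Q_\lambda$ is $k(x-y)$, where
$k(z)=(\lambda/2\pi)^d\int_\Gamma e^{i\lambda\xi\cdot z}d\xi$. For $r>0$ put
$$
 \rho=\frac1{\lambda r},\qquad k_r(z)=k(z)\psi(z/r),
$$
and let $K_r$ have the kernel $\chi_\Omega(x)k_r(x-y)(1-\chi_\Omega(y))$. By
dominated convergence, $K=\sum_{r\in2^{\Z}}K_r$ in $\Sch2$. We have
\begin{equation}\label{brho}
 \hat k_r(\lambda\xi)=b_\rho(\xi):=(2\pi)^{-d}\int\hat\psi(u)\,
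 \chi_\Gamma(\xi+\rho u)\,du .
\end{equation}
Since $\int\hat\psi=0$, \eqref{osc} gives $|b_\rho|\le C\Theta_\rho$. On the
cube $[-\pi r,\pi r]^d$ the function $k_r$ has the Fourier series
$$
 k_r(z)=(2\pi r)^{-d}\sum_{l\in\Z^d}b_\rho(\rho l)\,e^{il\cdot z/r}.
$$

Tile $\R^d$ by a grid of cubes $q$ of diameter $r/4$, with centers $x_q$, and
put
$$
 A_q=\{y:r/4\le|y-x_q|\le9r/4\},\qquad q^*=q(x_q,5r),\qquad
 \theta_q=\theta_\Omega(q^*).
$$
If $x\in q$ and $k_r(x-y)\ne0$, then $y\in A_q$. If $x\in q$ and $y\in A_q$,
then $r/8\le|x-y|<\pi r$. For $\nu=(r,q,l)$ let $a_\nu$ be the operator of rank
at most one with kernel
$$
 (2\pi r)^{-d}\,b_\rho(\rho l)\,\chi_{q\cap\Omega}(x)\,e^{il\cdot(x-y)/r}\,
 \chi_{A_q\setminus\Omega}(y).
$$
Then $\chi_qK_r=\sum_la_{(r,q,l)}$. We attach to $a_\nu$ the weight
$$
 z_\nu=\theta_q\,\Theta_\rho(\rho l)^2\le1 .
$$

2. {\em Singular values of partial sums.} Let $J$ be a set of indices in which
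$r$ runs over $2^{\Z}$, or takes a single arbitrary value. Suppose that
$\sum_Jz_\nu<\infty$. We claim that $K_J=\sum_{\nu\in J}a_\nu$ converges
unconditionally in $\Sch2$ and
\begin{equation}\label{HS}
 \|K_J\|_{\Sch2}^2\le C\sum_{\nu\in J}z_\nu .
\end{equation}
It suffices to consider finite $J$. A point $(x,y)$ lies in $q\times A_q$ for at
most five pairs $(r,q)$, so we may also fix $(r,q)$. Integrate the squared
kernel first in $y$, or first in $x$, and apply Parseval's identity on
$[-\pi r,\pi r]^d$. The result is at most
$$
 (2\pi r)^{-d}\min(|q\cap\Omega|,|A_q\setminus\Omega|)
 \sum_{l:\,(r,q,l)\in J}|b_\rho(\rho l)|^2 .
$$
The minimum is at most $(5r)^d\theta_q$, because $q\cup A_q\subset q^*$. This
proves \eqref{HS}.

Split $J$ according to whether $z_\nu>\eps$ or $z_\nu\le\eps$. The rank of the
first partial sum is at most its number of terms, and \eqref{HS} applies to the
second. Since $s_{n+\rank Y}(Y+Y')\le s_n(Y')$, we get
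\begin{equation}\label{major}
 \sum_n\min(\eps,s_n(K_J)^2)\le C\sum_{\nu\in J}\min(\eps,z_\nu),\qquad\eps>0 .
\end{equation}
Integration against $\eps^{\alpha-2}d\eps$ gives, for later use,
\begin{equation}\label{schatten}
 \sum_ns_n(K_J)^{2\alpha}\le C\sum_{\nu\in J}z_\nu^\alpha,\qquad0<\alpha<1 .
\end{equation}

3. {\em Summation of the weights.} The cubes $q(\rho l,2^m\rho)$, $l\in\Z^d$,
cover each point at most $2^{md}$ times. Lemma \ref{L1} with $\delta=2^{mN}t$,
together with \eqref{doubling} and the choice of $N$, gives
$$
 \#\{l:\Theta_\rho(\rho l)>t\}
 \le C\sum_{m\ge0}\frac{w_\Gamma(2^{m(1+N/d)}t^{1/d}\rho)}{2^{mN}\,t\,\rho^d}
 \le C\,\frac{w_\Gamma(t^{1/d}\rho)}{t\rho^d}.
$$
If $t<\Theta_\rho(\rho l)\le2t$, then Lemma \ref{L1} for the cubes $q^*$ gives
$$
 \sum_q\min(\eps,z_{(r,q,l)})\le4t^2\sum_q\min(\eps t^{-2},\theta_q)
 \le Ct^2r^{-d}w_\Omega(u),\qquad u=\eps^{1/d}t^{-2/d}r .
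$$
Let $t$ run over $2^{-j}$, $j\ge1$. We have $t^{2/d}\rho=1/(\mu u)$, so
\eqref{doubling} gives
$w_\Gamma(t^{1/d}\rho)\le Ct^{-\gamma/d}w_\Gamma(1/(2\mu u))$. As
$r\rho=1/\lambda$, it follows that
$$
 \sum_\nu\min(\eps,z_\nu)\le C\lambda^d\sum_tt^{1-\gamma/d}
 \sum_{r\in2^{\Z}}w_\Omega(u)\,w_\Gamma\Big(\frac1{2\mu u}\Big).
$$
By monotonicity, the last summand is at most
$C\int_u^{2u}w_\Omega(s)w_\Gamma(1/(\mu s))\,ds/s$. The sum over $r$ is thus
bounded by a constant times the integral in \eqref{main}, which we may assume
to be finite. The sum over $t$ converges. In particular $\sum z_\nu<\infty$, so
$K=\sum a_\nu$. Since $\lambda^d=\eps\mu^d$, part (i) follows from
\eqref{major}.

For part (ii) take $w_E(r)=C\min(r,1)^{\beta_E}$ and $\gamma=\beta$. The
right-hand side of \eqref{main} is then at most $CR(\mu)$ for $\mu\ge2$.

4. {\em Sharpness.} Assume $\beta=\beta_\Omega<1$ and put
$$
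 \delta_n=n^{-1/(d-\beta)},\qquad q_n=4^ne_1+(0,\delta_n)^d,\qquad
 \Omega=\bigcup_{n\ge1}q_n .
$$
Then $|\Omega|<\infty$ and
$\omega_\Omega(r)\le C\sum_n\delta_n^{d-1}\min(r,\delta_n)\le Cr^\beta$. Take
$\Gamma=\Omega$ if $\beta_\Gamma=\beta$, and $\Gamma=q_1$ otherwise.

Let $P_n=\chi_{q_n}$ and $Q^m=\chi_{q_m}(D/\lambda)$. Let $t_{nm}$ be the
largest eigenvalue of $P_nQ^mP_n$, with unit eigenvector $g_{nm}$. If
$\lambda\delta_n\delta_m\le1$, then
$$
 c_0(\lambda\delta_n\delta_m)^d\le t_{nm}\le(\lambda\delta_n\delta_m/2\pi)^d,
 \qquad c_0=c_0(d)>0.
$$
The upper bound is the trace. The lower bound follows by testing on
$\chi_{q_n}(x)e^{i\lambda\xi\cdot x}$ with $\xi\in q_m$.

Let $c_0A^d=2$, and consider the pairs $(n,m)$ with
$A\le\mu\delta_n\delta_m\le2A$. We require $m=1$ if $\Gamma=q_1$, and
$n,m\ge\mu^{(d-\beta)/3}$ if $\Gamma=\Omega$. If $\eps_0$ is small, then $\mu$
is large, the number of these pairs is comparable to $R(\mu)$, and
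$2\eps\le t_{nm}\le\frac14$ for each of them.

The kernel of $Q^m$ is bounded by $\lambda^{d-1}/|x_1-y_1|$, and $q_n$ is at
distance at least $2^n$ from the other cubes in the first coordinate.
Estimating the $\Sch2$ norm, and then exchanging position and momentum, we find
$$
 \|(P-P_n)Q^mP_n\|\le C\lambda^{d-1}2^{-n},\qquad
 \|(Q_\lambda-Q^m)P_nQ^m\|\le C\lambda^{d-1}2^{-m}.
$$
The second operator is zero if $\Gamma=q_1$. Since $\lambda\le\mu$, both norms
are $O(\mu^{-\infty})$ for our pairs. Now $g_{nm}=t_{nm}^{-1}P_nQ^mg_{nm}$ and
$t_{nm}^{-1}\le\eps^{-1}\le\mu^d$. Therefore
$$
 (T_\lambda-t_{nm})g_{nm}=P(Q_\lambda-Q^m)g_{nm}+(P-P_n)Q^mg_{nm}
 =O(\mu^{-\infty}).
$$
In the same way $(g_{nm},g_{nm'})=O(\mu^{-\infty})$ for $m\ne m'$. Vectors with
different $n$ have disjoint supports.

Let $\mathsf E$ be the spectral projection of $T_\lambda$ for $(\eps,\frac12)$.
Each $t_{nm}$ is at distance at least $\eps$ from the complement of this
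interval, so $\mathsf Eg_{nm}=g_{nm}+O(\mu^{-\infty})$. The Gram matrix of the
vectors $\mathsf Eg_{nm}$ has size polynomial in $\mu$, and its entries differ
from those of the identity by $O(\mu^{-\infty})$. It is invertible if $\eps_0$
is small. Thus $\rank\mathsf E\ge cR(\mu)$. \qed

\subsection{Proof of Theorem \ref{T2}}\label{p2}

1. {\em The case $\beta<1$.} By Theorem \ref{T1}(ii), at most
$CR(2^{j/d}\lambda)$ eigenvalues satisfy $\min(t_n,1-t_n)>2^{-j-1}$. Hence
$$
 \sum_n|f_0(t_n)|\le C\sum_{j\ge1}f^*(2^{-j})R(2^{j/d}\lambda)
 \le CM(f)R(\lambda).
$$
For the converse, take the sets of Theorem \ref{T1}(iii). By parts (ii) and
(iii) there is an integer $L$ such that $(2^{-j},2^{L-j}]$ contains at least
$cR(2^{j/d}\lambda)$ eigenvalues for all large $j$. Each point lies in at most
$L$ of these intervals. For $f$ as in the statement we have $f^*=f$ on
$[0,\frac12]$. Hence $M(f)=\infty$ implies $\sum f(t_n)=\infty$.

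2. {\em The estimate for $\beta=1<d$.} Now
$\alpha_0=1-1/d\in[\frac12,1)$, and it suffices to prove
\begin{equation}\label{endpoint}
 \sum_ns_n(K)^{2\alpha_0}\le C\lambda^{d-1}\log\lambda .
\end{equation}
We use the decomposition of Subsection \ref{p1} with $\gamma=1$, so that
$N\alpha_0>1$. Let $\sigma_E$ be the measure $dS$ on $\partial^*E$. The relative
isoperimetric inequality \cite[Chapter 3]{AFP} states that
\begin{equation}\label{iso}
 \theta_E(q)^{\alpha_0}\le C(d)\,s^{1-d}\sigma_E(q)
\end{equation}
for every cube $q$ of side $s$. It gives
\begin{equation}\label{sums}
 \sum_q\theta_q^{\alpha_0}\le Cr^{1-d},\qquad
 \sum_l\Theta_\rho(\rho l)^{\alpha_0}
 \le C\sum_{m\ge0}2^{m(d-N\alpha_0)}(2^m\rho)^{1-d}\le C\rho^{1-d}.
\end{equation}
Also
\begin{equation}\label{small}
 \Theta_\rho\le\min(1,|\Gamma|\rho^{-d}).
\end{equation}
Hence, for each $r$,
\begin{equation}\label{onescale}
 \sum_{q,l}z_{(r,q,l)}^{\alpha_0}\le C\lambda^{d-1}\min(1,(\lambda r)^{d-1}).
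\end{equation}
By \eqref{schatten}, the sum $K'$ of the $K_r$ with dyadic $r\le1$ satisfies
\eqref{endpoint}.

The remaining part is $K''=K-K'=Pb(D)(I-P)$, where
$b=\chi_{\lambda\Gamma}-\varphi*\chi_{\lambda\Gamma}$ for a fixed Schwartz
function $\varphi$ with $\int\varphi=1$. We use the Birman--Solomyak inequality
\cite[Theorem 4.5]{Si}: for $1\le p\le2$,
\begin{equation}\label{BS}
 \|v(x)b(D)\|_{\Sch p}^p\le C\sum_{l\in\Z^d}\|v\|_{L^2(q(l,1))}^p
 \sum_{l\in\Z^d}\|b\|_{L^2(q(l,1))}^p .
\end{equation}
Take $p=2\alpha_0$ and $v=\chi_\Omega$. The first sum is finite by \eqref{iso},
because at most $2|\Omega|$ of the cubes are more than half filled by $\Omega$.
Subtracting a constant from $\chi_{\lambda\Gamma}$ does not change $b$, so
\eqref{osc} gives $\|b\|^2_{L^2(q(l,1))}\le C\Theta_{1/\lambda}(l/\lambda)$. By
\eqref{sums},
\begin{equation}\label{far}
 \sum_ns_n(K'')^{2\alpha_0}\le C\lambda^{d-1}.
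\end{equation}
The triangle inequality in $\Sch{2\alpha_0}$ completes the proof of
\eqref{endpoint}.

3. {\em Optimality for $\beta=1<d$.} Let $\Gamma=[-\pi,\pi]^d$ and
$c_1=(2/\pi)^{2d}$. Suppose that $\Omega$ contains $L$ cubes $x+(0,\delta)^d$
with distinct $x\in\lambda_0^{-1}\Z^d$, where $\lambda_0\delta\le1$. Then for
$\lambda\ge\lambda_0$
\begin{equation}\label{lattice}
 \#\{n:c_1(\lambda_0\delta)^d\le t_n\le\tfrac12\}\ge L-2\lambda^d|\Omega| .
\end{equation}
Indeed, for $g=\sum_xg_x\chi_{x+(0,\delta)^d}$ we have
$|\hat g(\xi)|\ge(2\delta/\pi)^d|\sum_xg_xe^{-ix\cdot\xi}|$ on
$\lambda_0\Gamma$. Parseval's identity gives
$(T_\lambda g,g)\ge c_1(\lambda_0\delta)^d\|g\|^2$ on this $L$-dimensional
space. At most $2\Tr T_\lambda=2\lambda^d|\Omega|$ eigenvalues exceed
$\frac12$, and \eqref{lattice} follows.

If $M(f)=\infty$, choose $\eps_j\in(0,c_1)$ with
$f(\eps_j)\ge4^j\eps_j^{\alpha_0}$. Put
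$L_j=\lceil2^{-j}\eps_j^{-\alpha_0}\rceil$ and $\delta_j=(\eps_j/c_1)^{1/d}$.
Since $f$ is bounded, $L_j\to\infty$ and $L_j\delta_j^{d-1}\le C2^{-j}$. Let
$\Omega$ be the union, over all $j\ge1$, of $L_j$ cubes of side $\delta_j$
placed at distinct points of $\Z^d$. It has finite measure and finite
perimeter. By \eqref{lattice} with $\lambda_0=1$,
$$
 \sum_nf(t_n)\ge(L_j-2\lambda^d|\Omega|)f(\eps_j)\to\infty,\qquad j\to\infty .
$$
This completes the proof. \qed

\subsection{Proof of Theorem \ref{T3}}\label{p3}
Put $\Lambda=\lambda^{d-1}\log\lambda$. At the critical exponent the bound
\eqref{endpoint} is not sufficient. We show that moreover
\begin{equation}\label{tail}
 \lim_{\eps\to0}\ \limsup_{\lambda\to\infty}\ \frac1\Lambda
 \sum_{n:\,s_n(K)^2\le\eps}s_n(K)^{2\alpha_0}=0 .
\end{equation}

Let $c_2$ be half the volume of the unit ball of $\R^{d-1}$, and let $\Sigma_r$
be the set of $x$ with $\sigma_\Omega(\{y:|y-x|<r\})<c_2r^{d-1}$. By
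De Giorgi's theorem \cite[Theorem 3.59]{AFP}, the measure $\sigma_\Omega$ has
$(d-1)$-dimensional density one at every point of $\partial^*\Omega$. Hence
$\sigma_\Omega(\Sigma_r)\to0$ as $r\to0$. By bounded overlap, at most
$Cr^{1-d}$ of the cubes $q^*$ are not contained in $\Sigma_r$. Applying
\eqref{iso} to the others, we get for $0<\delta<1$
$$
 \sum_{q:\,\theta_q\le\delta}\theta_q^{\alpha_0}
 \le Cr^{1-d}\big(\delta^{\alpha_0}+\sigma_\Omega(\Sigma_r)\big).
$$
By \eqref{sums} we also have
$$
 \sum_{l:\,\Theta_\rho(\rho l)\le\delta}\Theta_\rho(\rho l)^{2\alpha_0}
 \le C\delta^{\alpha_0}\rho^{1-d}.
$$

Let $Y$ be the sum of the $a_\nu$ with $1/\lambda<r\le1$, $\theta_q>\delta$ and
$\Theta_\rho(\rho l)>\delta$. These indices have $z_\nu>\delta^3$, so
\eqref{onescale} gives $\rank Y\le C\delta^{-3}\Lambda$. For the other indices
with $r\le1$ we use the last two displays and \eqref{sums} if $r>1/\lambda$,
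and \eqref{onescale} if $r\le1/\lambda$. The sum of $z_\nu^{\alpha_0}$ over
them is at most
$$
 C\lambda^{d-1}\Big(1+\sum_{1/\lambda<r\le1}
 \big(\delta^{\alpha_0}+\sigma_\Omega(\Sigma_r)\big)\Big)
 \le\big(C\delta^{\alpha_0}+o(1)\big)\Lambda .
$$
By \eqref{schatten} and \eqref{far}, a bound of the same form holds for
$\sum s_n(K-Y)^{2\alpha_0}$. The sum in \eqref{tail} is at most
$\eps^{\alpha_0}\rank Y+\sum s_n(K-Y)^{2\alpha_0}$. Letting $\lambda\to\infty$,
then $\eps\to0$, and then $\delta\to0$, we obtain \eqref{tail}.

The result of \cite{FLSS} says that
\begin{equation}\label{weak}
 \frac1\Lambda\sum_nt_n(1-t_n)\,g(t_n)\to
 \frac{\mathcal I}{(2\pi)^{d+1}}\int_0^1g(t)\,dt
\end{equation}
for polynomials $g$. By positivity and approximation from above and below, it
holds for all Riemann integrable $g$. Take $g(t)=f_0(t)/(t(1-t))$ if
$t(1-t)>\eps$, and $g(t)=0$ otherwise. Since
$|f_0(t)|\le C(t(1-t))^{\alpha_0}$, the omitted eigenvalues are controlled by
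\eqref{tail}. Letting $\eps\to0$ gives \eqref{widom}. \qed

\subsection{Proof of Corollary \ref{C}}
We have $h_\alpha(t)\ge ct(1-t)$. As $t\to0$, the function $h_\alpha(t)$ is of
order $t^\alpha$, $t\log(1/t)$ or $t$, according as $\alpha<1$, $\alpha=1$ or
$\alpha>1$.

(i) The upper bound follows from Theorem \ref{T2}. Under the two-sided
assumption, the bound $\Var(\lambda)\ge cR(\lambda)$ for large $\lambda$ is
part 2 of the proof of \cite[Theorem 2.1]{G}.

(ii) If both perimeters are finite, apply Theorem \ref{T3} and the identity
$U(h_\alpha)=\pi^2(1+\alpha)/(6\alpha)$, see \cite{LSS}. Otherwise we may
assume that $\Omega$ has infinite perimeter, and it suffices to show that
$\Var(\lambda)/\Lambda\to\infty$. The necessity of finite perimeter is due to
\cite{FLSS}; we include a proof of the form needed here.

Put $m_E(h)=|E\triangle(E+h)|$ for $E=\Omega,\Gamma$. This function is
continuous, subadditive and positive for $h\ne0$, and it tends to $2|E|$ at
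infinity. Hence $m_E(h)\ge c\min(|h|,1)$. The vectors $v$ for which
$\partial_v\chi_\Omega$ is a finite measure form a proper subspace. Let $e$ be a
unit vector orthogonal to it. For every $A>0$ there is $\delta>0$ such that
\begin{equation}\label{dir}
 m_\Omega(h)\ge A\min(|h\cdot e|,\delta),\qquad h\in\R^d .
\end{equation}
If not, there are $h_j\to0$ with $c|h_j|\le m_\Omega(h_j)<A|h_j\cdot e|$. A
limit point $v$ of $h_j/|h_j|$ has $v\cdot e\ne0$. But the difference quotients
of $\chi_\Omega$ along $h_j$ are bounded in $L^1$, so $\partial_v\chi_\Omega$ is
a finite measure. This is a contradiction.

By \eqref{dir},
$$
 \Var(\lambda)=\frac{\lambda^d}{2(2\pi)^{2d}}\int|\hat\chi_\Gamma(u)|^2
 m_\Omega(u/\lambda)\,du
 \ge cA\lambda^{d-1}\int|\hat\chi_\Gamma(u)|^2\min(|u\cdot e|,\delta\lambda)\,du .
$$
For $L\ge1$ we have $\min(|y|,L)\ge c\int_{1/L}^1\sin^2(sy/2)s^{-2}ds$. By
Plancherel's theorem, for large $\lambda$ the last integral over $u$ is at least
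$$
 c\int_{1/(\delta\lambda)}^1m_\Gamma(se)\,s^{-2}ds\ge c\log(\delta\lambda).
$$
Thus $\liminf\Var(\lambda)/\Lambda\ge cA$, with $c$ independent of $A$.

(iii) For $j\ge5$ put $\lambda_j=2^j$ and define $\delta_j$ by
$\lambda_j^d\delta_j^{d-\beta}=j^{-2}$. Let $\Omega_j$ be the union of the cubes
$x+(0,\delta_j)^d$ with $x\in\lambda_j^{-1}\Z^d\cap[0,1)^d$, and let
$\Omega=\bigcup\Omega_j$. Then $\omega_{\Omega_j}(r)\le Cj^{-2}r^\beta$ and
$(\lambda_j\delta_j)^d=j^{-2}\delta_j^\beta\le j^{-2}$. So \eqref{beta} holds
and $|\Omega|<\frac14$. Moreover
$(\lambda_j\delta_j)^d=\lambda_j^{-\beta/\alpha_0+o(1)}$. By \eqref{lattice}
with $\lambda=\lambda_0=\lambda_j$,
$$
 S_\alpha(\lambda_j)\ge\lambda_j^{d-\beta\alpha/\alpha_0+o(1)}.
$$
Since $\alpha<\alpha_0$, the claim follows. \qed

\subsection{Proof of Theorem \ref{T4}}
We write $\lambda^{1-d}\Tr f_0(T_\lambda)$ as an integral over scales. At small
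scales the integrand converges, at a power rate, to its value for half-spaces.

1. {\em An auxiliary operator.} Let $E,E'$ be arbitrary measurable sets. In this
step only, write $P=\chi_E$, $Q=\chi_{E'}(D)$, $T=PQP$ and $K=PQ(I-P)$. Let
$\mathcal C$ be the positively oriented boundary of $\mathcal L_\vartheta$, and
define
$$
 X(E,E')=\frac1{2\pi i}\int_{\mathcal C}\frac{f_0(z)}{z(1-z)}\,
 K^*(z-T)^{-1}dz .
$$
Put $\varrho=|z(1-z)|$. For $z\in\mathcal C$ and $t\in[0,1]$ we have
$|z-t|\ge c(\varrho+t(1-t))$. Since $KK^*=T-T^2$, this gives
\begin{equation}\label{resolv}
 \|K^*(z-T)^{-1}\|\le C\varrho^{-1/2}.
\end{equation}
As $a>\frac12$, the integral converges and $\|X\|\le C$ uniformly in $E,E'$. By
dominated convergence, $X$ converges strongly whenever $P$ and $Q$ do. Also
$X=(I-P)XP$, and $KX=f_0(T)$ by Cauchy's formula.

Put $\Delta(E,H)=\int_{E\triangle H}\langle u\rangle^{-d-1}du$. We claim that
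there is $\delta>0$ such that, in the notation of Lemma \ref{L2},
\begin{equation}\label{stable}
 \|(X(E,E')-X(H,H'))v\|_{L^2}\le C\eta^\delta\|v\|_*,\qquad
 \eta=\Delta(E,H)+\Delta(E',H').
\end{equation}
H\"older's inequality gives $\|v\|_{L^2}\le C\|v\|_*$ and
$$
 \|(P-P_0)v\|_{L^2}+\|(Q-Q_0)v\|_{L^2}\le C\eta^{\tau/(d+1)}\|v\|_* .
$$
Let $T_0,K_0$ correspond to $H,H'$. We have
$$
 T-T_0=PQ(P-P_0)+P(Q-Q_0)P_0+(P-P_0)Q_0P_0,
$$
and there is a similar identity for $K^*-K_0^*$. By Lemma \ref{L2}, these two
differences obey the same bound as $P-P_0$. With $v_z=(z-T_0)^{-1}v$,
$$
 K^*(z-T)^{-1}v-K_0^*(z-T_0)^{-1}v=(K^*-K_0^*)v_z+K^*(z-T)^{-1}(T-T_0)v_z .
$$
By Lemma \ref{L2} and \eqref{resolv}, the norm of this vector is at most
$$
 C\min\big(\varrho^{-1/2},\ \varrho^{-7/2}\eta^{\tau/(d+1)}\big)\|v\|_*
 \le C\varrho^{-1/2-3s}\eta^{s\tau/(d+1)}\|v\|_*,\qquad0<s<1 .
$$
Choosing $3s<a-\frac12$ and integrating over $\mathcal C$ proves \eqref{stable}.

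2. {\em The integral over scales.} We return to $\Omega$, $\Gamma$ and the
operators $K_r$, now for all $r>0$. Since $\int_0^\infty\psi(z/r)\,dr/r=\log2$,
we have $K\log2=\int_0^\infty K_r\,dr/r$. We claim that for $\lambda\ge2$
\begin{equation}\label{tracenorm}
 \|K_r\|_{\Sch1}\le C\lambda^{d-1}\min(1,\rho^{-1},r^{-1/2}).
\end{equation}
If $r\le1$, at most $Cr^{1-d}$ cubes $q^*$ meet $\partial\Omega$, and
$\theta_q=0$ for the others. By \eqref{sums} and \eqref{small},
$\sum_l\Theta_\rho(\rho l)\le C\rho^{1-d}\min(1,\rho^{-1})$. So
\eqref{tracenorm} follows from \eqref{schatten} with $\alpha=\frac12$.

If $r>1$, apply \eqref{BS} with $p=1$ to $K_r=Pb_\rho(D/\lambda)(I-P)$. By
\eqref{brho},
$$
 |b_\rho(y/\lambda)|\le C(1+r\dist(y,\lambda\partial\Gamma))^{-d-1}.
$$
Since $\partial\Gamma$ is Lipschitz, the $L^2$ norm of this function on any
unit cube is $O(r^{-1/2})$. On a cube at distance at least $2^m$ from
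$\lambda\partial\Gamma$ the norm is $O((2^mr)^{-d-1})$. There are
$O(2^{md}\lambda^{d-1})$ cubes $q(l,1)$ within distance $2^{m+1}$ of
$\lambda\partial\Gamma$. Summing over $m\ge0$ proves \eqref{tracenorm}.

For $r,\rho>0$ put $\lambda=1/(r\rho)$ and
$$
 F(r,\rho)=\frac{\lambda^{1-d}}{\log2}\Tr\big[K_rX(\Omega,\lambda\Gamma)\big].
$$
Then, for $\lambda\ge2$,
\begin{equation}\label{scales}
 \frac{\Tr f_0(T_\lambda)}{\lambda^{d-1}}
 =\int_0^\infty F\Big(r,\frac1{\lambda r}\Big)\frac{dr}r,\qquad
 |F(r,\rho)|\le C\min(1,\rho^{-1},r^{-1/2}).
\end{equation}

3. {\em Localization on the two boundaries.} For $x\in\partial E$ put
$E_{x,r}=(E-x)/r$ and $E_{x,0}=\{u:u\cdot n_x<0\}$. The divergence theorem in
$\Gamma$ gives
\begin{equation}\label{gauss}
 k_r(z)=\frac{\lambda^{d-1}}r\int_{\partial\Gamma}g_\xi(z/r)\,
 e^{i\lambda\xi\cdot z}\,dS_\xi,\qquad
 g_\xi(z)=\frac{n_\xi\cdot z}{i(2\pi)^d|z|^2}\,\psi(z).
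\end{equation}
Fix a smooth $\zeta\ge0$ that equals $1$ for $|u|\le3$ and $0$ for $|u|\ge4$.
For $x\in\partial\Omega$ and $r\ge0$ put
$$
 Z_{x,r}(u)=\int_{\partial\Omega_{x,r}}\zeta(u-u')\,dS_{u'},\qquad
 \zeta_{x,r}=\frac\zeta{\max(c_r,Z_{x,r})},\qquad c_r=c\max(1,r)^{1-d}.
$$
For $r>0$ the number
$Z_{x,r}((y-x)/r)=r^{1-d}\int_{\partial\Omega}\zeta((y-x')/r)\,dS_{x'}$ does not
depend on $x$. Since $\partial\Omega$ is Lipschitz, we can choose $c$ so that it
is at least $c_r$ whenever $\dist(y,\partial\Omega)\le2r$. For such $y$,
\begin{equation}\label{unity}
 r^{1-d}\int_{\partial\Omega}\zeta_{x,r}\Big(\frac{y-x}r\Big)dS_x=1 .
\end{equation}

Let $G_{x,\xi,r}$ be the operator with kernel $\zeta_{x,r}(u)g_\xi(u-u')$. It
annihilates functions supported outside $[-2\pi,2\pi]^d$. On the orthonormal
basis $\phi_l=(4\pi)^{-d/2}e^{il\cdot u/2}$, $l\in\Z^d$, of $L^2$ of this cube
it acts by
\begin{equation}\label{G}
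 G_{x,\xi,r}\phi_l=\hat g_\xi(l/2)\,\zeta_{x,r}\,\phi_l .
\end{equation}
The coefficients $\hat g_\xi(l/2)$ decay rapidly, uniformly in $\xi$. So
$G_{x,\xi,r}$ is trace class, uniformly for bounded $r$, and
\begin{equation}\label{Gdiff}
 \|G_{x,\xi,r}-G_{x,\xi,0}\|_{\Sch1}\le C\|\zeta_{x,r}-\zeta_{x,0}\|_{L^\infty}.
\end{equation}

Define a unitary operator $W=W_{x,\xi}$ by
$(Wv)(y)=r^{-d/2}e^{i\lambda\xi\cdot y}v((y-x)/r)$. The kernel $K_r(y,y')$
vanishes unless $\dist(y,\partial\Omega)\le2r$. Hence \eqref{gauss} and
\eqref{unity} give
$$
 K_r=\lambda^{d-1}\int_{\partial\Omega}\int_{\partial\Gamma}
 P\,WG_{x,\xi,r}W^*(I-P)\,dS_\xi\,dS_x .
$$
We have $W^*PW=\chi_{\Omega_{x,r}}$ and
$W^*Q_\lambda W=\chi_{\Gamma_{\xi,\rho}}(D)$. Therefore
\begin{equation}\label{F}
 F(r,\rho)=\frac1{\log2}\int_{\partial\Omega}\int_{\partial\Gamma}
 \Tr\big[G_{x,\xi,r}\,X(\Omega_{x,r},\Gamma_{\xi,\rho})\big]\,dS_\xi\,dS_x .
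\end{equation}
We use this formula to define $F$ when $r=0$ or $\rho=0$.

4. {\em Small scales.} Apply \eqref{regular} with $s=\sqrt r$ for small $r$, and
let $x$ lie outside the exceptional set, which has area $O(r^{\varkappa/2})$.
In a Lipschitz chart, the part of $\partial\Omega_{x,r}$ in the ball
$|u|<cr^{-1/2}$ is a graph through $0$. Its gradient differs by
$O(r^{\varkappa/2})$ from that of the hyperplane $\partial\Omega_{x,0}$.
Consequently
\begin{equation}\label{flat}
 \Delta(\Omega_{x,r},\Omega_{x,0})+\|\zeta_{x,r}-\zeta_{x,0}\|_{L^\infty}
 \le Cr^{\varkappa/2}.
\end{equation}
Likewise $\Delta(\Gamma_{\xi,\rho},\Gamma_{\xi,0})\le C\rho^{\varkappa/2}$
outside a set of area $O(\rho^{\varkappa/2})$. By \eqref{Gdiff}, the strong
continuity of $X$, and bounded convergence in measure,
\begin{equation}\label{limits}
 \lim_{\rho\to0}F(s,\rho)=F(s,0),\qquad\lim_{r\to0}F(r,s)=F(0,s),\qquad s>0 .
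\end{equation}

The functions $\zeta_{x,0}$ are uniformly Lipschitz and supported in
$|u|\le4$. So $\langle\cdot\rangle\hat\zeta_{x,0}$ is bounded in
$L^2\cap L^\infty$, and $\|\zeta_{x,0}\phi_l\|_*\le C\langle l\rangle$. By
\eqref{G}, $\sum_l\|G_{x,\xi,0}\phi_l\|_*\le C$. For any bounded operator $Y$,
$$
 |\Tr[G_{x,\xi,0}Y]|\le\sum_l\|YG_{x,\xi,0}\phi_l\|_{L^2}.
$$
Apply this to
$Y=X(\Omega_{x,r},\Gamma_{\xi,\rho})-X(\Omega_{x,0},\Gamma_{\xi,0})$, and use
\eqref{stable}, \eqref{Gdiff} and \eqref{flat}. On the exceptional sets use the
boundedness of the integrand in \eqref{F}. We obtain, for some $\delta'>0$,
\begin{equation}\label{holder}
 |F(r,\rho)-F(0,0)|\le C(r+\rho)^{\delta'},\qquad0\le r,\rho\le1 .
\end{equation}

5. {\em Conclusion.} Split the integral in \eqref{scales} at
$r=\lambda^{-1/2}$, and use $\rho$ as the variable in the lower part. Then
$\lambda^{1-d}\Tr f_0(T_\lambda)-F(0,0)\log\lambda$ equals
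$$
 \int_{\lambda^{-1/2}}^\infty\Big[F\Big(s,\frac1{\lambda s}\Big)
 +F\Big(\frac1{\lambda s},s\Big)-2F(0,0)\chi_{(0,1)}(s)\Big]\frac{ds}s .
$$
Here $1/(\lambda s)\le s$. By \eqref{scales} and \eqref{holder}, the bracket is
bounded by $C\min(s^{\delta'},s^{-1/2})$. By \eqref{limits} and dominated
convergence, the integral tends to
\begin{equation}\label{B}
 B=\int_0^\infty\big[F(s,0)+F(0,s)-2F(0,0)\chi_{(0,1)}(s)\big]\frac{ds}s .
\end{equation}

It remains to identify $F(0,0)$. By \eqref{tracenorm},
$\|K\|_{\Sch1}\le C\Lambda$. The eigenvalues with $t_n(1-t_n)\le\eps$ therefore
contribute at most $C\eps^{a-1/2}\Lambda$ to $\sum|f_0(t_n)|$. Together with
\eqref{weak} this gives \eqref{widom} for $f$, as in Subsection \ref{p3}. Hence
$F(0,0)=(2\pi)^{-d-1}\mathcal I\,U(f)$. \qed

\subsection{Proof of Lemma \ref{L1}}\label{pL1}
We may assume $\delta\le1$. Divide $q\in\mathcal Q$ into equal subcubes of side
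$s=r/\lceil\delta^{-1/d}\rceil$, so that
$\frac12\delta^{1/d}r\le s\le\delta^{1/d}r$. Call a subcube full if $E$ fills at
least half of it, and empty otherwise. If all subcubes $q'$ are of the same
type, then
$$
 r^d\theta_E(q)\le\sum_{q'}s^d\theta_E(q')
 \le2s^{-d}\sum_{q'}|q'\cap E|\,|q'\setminus E| .
$$
Otherwise some full subcube $q'$ is adjacent to an empty one $q''$, and
$$
 r^d\delta\le2^ds^d\le2^{d+2}s^{-d}\,|q'\cap E|\,|q''\setminus E| .
$$
In both cases
$$
 r^d\min(\delta,\theta_E(q))\le2^{d+2}s^{-d}\int_{|h|\le2\sqrt d\,s}\int_q
 |\chi_E(x+h)-\chi_E(x)|\,dx\,dh .
$$
The sum of the right-hand sides over $q\in\mathcal Q$ is at most
$CL\,\omega_E(2\sqrt d\,s)\le CL\,\omega_E(\delta^{1/d}r)$. \qed

\subsection{Proof of Lemma \ref{L2}}\label{pL2}
The Fourier transform exchanges the two kinds of projections, and
$$
 (z-P_0Q_0P_0)^{-1}=z^{-1}\big(I+P_0Q_0(z-Q_0P_0Q_0)^{-1}Q_0P_0\big).
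$$
So it suffices to bound $Q_0$ by $C$, and $(z-Q_0P_0Q_0)^{-1}$ by
$C\varrho^{-2}$, on $L^p(\langle u\rangle^{\tau p}du)$. Here
$\varrho=|z(1-z)|$.

These operators act separately on each line orthogonal to $\partial H'$. With a
suitable arclength parameter $s$ on such a line, $Q_0$ is the Riesz projection
$\Pi$ onto the Hardy space of the upper half-plane. The operator $P_0$ is
multiplication by a function $\chi$ that equals $0$, or $1$, or the
characteristic function of a half-line ending at $s=0$. In the first two cases
the resolvent is a combination of $I$ and $\Pi$ with coefficients
$O(\varrho^{-1})$.

In the third case we use the classical Wiener--Hopf factorization. Let
$z_\pm\in\{z,z-1\}$ be the values of $z-\chi$ for $\pm s>0$. Choose $\kappa$
with $e^{2\pi i\kappa}=z_-/z_+$ and
$|\re\kappa|=\frac12-\frac\vartheta{2\pi}$. Then
$$
 z-\chi=a_-a_+,\qquad a_+=(s+i0)^\kappa,\qquad a_-=z_+(s-i0)^{-\kappa}.
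$$
The projection $\Pi$ is bounded on $L^2(|s|^{-2\re\kappa}ds)$. By the
analyticity of $a_\pm$ in the two half-planes, we have $\Pi a_+\Pi=a_+\Pi$ and
$\Pi a_-^{-1}(I-\Pi)=0$ on $L^2(\R)$. It follows that
$$
 (z-\Pi\chi\Pi)^{-1}=z^{-1}(I-\Pi)+a_+^{-1}\Pi a_-^{-1}\Pi .
$$
Moreover $|a_+^{-1}|\le C\varrho^{-1/2}|s|^{-\re\kappa}$ and
$|a_-^{-1}|\le C\varrho^{-3/2}|s|^{\re\kappa}$. It thus remains to bound $\Pi$
on $L^p(\R)$ with the weights
$$
 \langle u\rangle^{\tau p}\qquad\text{and}\qquad
 \langle u\rangle^{\tau p}|s|^{-p\re\kappa},
$$
uniformly in the line. By the theorem of Hunt, Muckenhoupt and Wheeden
\cite{HMW}, and since $p>2$, it suffices to bound their Muckenhoupt $A_2$
constants uniformly.

On the line, $\langle u\rangle$ is comparable to $\max(L,|s-s_0|)$ for some
$L\ge1$ and $s_0\in\R$. Hence $\langle u\rangle^{1/2}$ is uniformly in $A_2$.
Also $|s|^b\in A_2$ for $|b|<1$. By H\"older's inequality, weighted geometric
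means of $A_2$ weights are $A_2$ weights. Both of our weights have the form
$(\langle u\rangle^{1/2})^{2\tau p}(|s|^b)^{1-2\tau p}$ with
$|b|\le p|\re\kappa|/(1-2\tau p)$. The last quantity tends to
$1-\vartheta/\pi<1$ as $\tau\to0$, so any small enough $\tau$ will do. \qed

\begin{thebibliography}{SLMS}

\bibitem[AFP]{AFP} L. Ambrosio, N. Fusco and D. Pallara, {\em Functions of
bounded variation and free discontinuity problems}, Oxford Univ. Press, 2000.

\bibitem[Az]{Az} A. Azimifard, {\em Plunge bounds for Fourier concentration
operators: geometry, smoothing, and wave packets}, arXiv:2610.09406.

\bibitem[BW]{BW} E. Basor and H. Widom, {\em Toeplitz and Wiener--Hopf
determinants with piecewise continuous symbols}, J. Funct. Anal. {\bf 50}
(1983), 387--413.

\bibitem[FHM]{FHM} M. Fannes, B. Haegeman and M. Mosonyi, {\em Entropy growth
of shift-invariant states on a quantum spin chain}, J. Math. Phys. {\bf 44}
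(2003), 6005--6019.

\bibitem[FLSS]{FLSS} S. Fournais, M. D. Larsen, R. Seiringer and J. P. Solovej,
joint work, 2026; see M. D. Larsen, {\em Spectral estimates for Wiener--Hopf
operators with applications to area laws}, PhD thesis, University of
Copenhagen, 2026.

\bibitem[G]{G} D. Gioev, {\em Szeg\"o limit theorem for operators with
discontinuous symbols and applications to entanglement entropy}, Int. Math.
Res. Not. (2006), Art. ID 95181; arXiv:math/0212215.

\bibitem[GK]{GK} D. Gioev and I. Klich, {\em Entanglement entropy of fermions
in any dimension and the Widom conjecture}, Phys. Rev. Lett. {\bf 96} (2006),
100503.

\bibitem[HIM]{HIM} K. Hughes, A. Israel and A. Mayeli, {\em Trace bounds for
limiting operators on rough domains}, arXiv:2607.02996.

\bibitem[HMW]{HMW} R. Hunt, B. Muckenhoupt and R. Wheeden, {\em Weighted norm
inequalities for the conjugate function and Hilbert transform}, Trans. Amer.
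Math. Soc. {\bf 176} (1973), 227--251.

\bibitem[JK]{JK} B.-Q. Jin and V. E. Korepin, {\em Quantum spin chain, Toeplitz
determinants and the Fisher--Hartwig conjecture}, J. Stat. Phys. {\bf 116}
(2004), 79--95.

\bibitem[KL]{KL} A. Kulikov and M. D. Larsen, {\em Sharp estimates for
eigenvalues of localization operators with applications to area laws},
arXiv:2603.23832.

\bibitem[LW]{LW} H. J. Landau and H. Widom, {\em Eigenvalue distribution of
time and frequency limiting}, J. Math. Anal. Appl. {\bf 77} (1980), 469--481.

\bibitem[LSS]{LSS} H. Leschke, A. V. Sobolev and W. Spitzer, {\em Scaling of
R\'enyi entanglement entropies of the free Fermi-gas ground state: a rigorous
proof}, Phys. Rev. Lett. {\bf 112} (2014), 160403.

\bibitem[MRS]{MRS} F. Marceca, J. L. Romero and M. Speckbacher, {\em Eigenvalue
estimates for Fourier concentration operators on two domains}, Arch. Ration.
Mech. Anal. {\bf 248} (2024).

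\bibitem[RS]{RS} R. Rochberg and S. Semmes, {\em Nearly weakly orthonormal
sequences, singular value estimates, and Calder\'on--Zygmund operators},
J. Funct. Anal. {\bf 86} (1989), 237--306.

\bibitem[Si]{Si} B. Simon, {\em Trace ideals and their applications}, 2nd ed.,
Amer. Math. Soc., 2005.

\bibitem[SLMS]{SLMS} N. R. Smith, P. Le Doussal, S. N. Majumdar and G. Schehr,
{\em Counting statistics for non-interacting fermions in a $d$-dimensional
potential}, arXiv:2008.01045.

\bibitem[S1]{S1} A. V. Sobolev, {\em Pseudo-differential operators with
discontinuous symbols: Widom's conjecture}, Mem. Amer. Math. Soc. {\bf 222}
(2013), no. 1043.

\bibitem[S2]{S2} A. V. Sobolev, {\em Wiener--Hopf operators in higher
dimensions: the Widom conjecture for piece-wise smooth domains}, Integral
Equations Operator Theory {\bf 81} (2015), 435--449.

\bibitem[S3]{S3} A. V. Sobolev, {\em On the Schatten--von Neumann properties of
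some pseudo-differential operators}, J. Funct. Anal. {\bf 266} (2014),
5886--5911.

\bibitem[W]{W} H. Widom, {\em On a class of integral operators with
discontinuous symbol}, Toeplitz centennial, Oper. Theory Adv. Appl. {\bf 4},
Birkh\"auser, 1982, 477--500.

\bibitem[Wo]{Wo} M. M. Wolf, {\em Violation of the entropic area law for
fermions}, Phys. Rev. Lett. {\bf 96} (2006), 010404.

\end{thebibliography}

\end{document}
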